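\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\subparagraph}[1]{\medskip\noindent{\bfseries\sffamily #1.}}

\title{Mapping polygons to the grid\\ with optimal Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely a simple polygon $P$ can be represented by a simple grid (pixel-based) polygon $Q$. There is always a $Q$ within Hausdorff distance $\frac12\sqrt{10}$ of $P$, both as a region and on the boundary, and no smaller constant is possible. The previous lower and upper bounds were $\frac32$ and $\frac32\sqrt2$. The same construction is optimal in every $L_p$ metric. We also give a lower bound on the Fr\'echet distance for narrow polygons that matches the known upper bound up to an additive constant.
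\end{abstract}

\section{Introduction}

A shape given in the real plane often has to be drawn with the cells of a grid. Which of its properties survive this change is a central question of digital geometry~\cite{klette}, and of work on finite-resolution geometry and snap rounding~\cite{goodrich,greene}. Topology is easily lost. If we select the cells that a polygon meets, or those that it covers for the most part, the result may have holes, several pieces, or cells that touch only in a corner. We ask how much accuracy must be given up to avoid these defects.

\subparagraph{Mapping polygons}
We work on the unit grid. A \emph{grid polygon} is a finite union of cells whose boundary is a simple cycle of the grid graph. Bouts, Kostitsyna, van Kreveld, Meulemans, Sonke and Verbeek~\cite{bouts} studied how to represent a simple polygon by a grid polygon, with schematic maps and nonograms as applications. L\"offler and Meulemans~\cite{loffler} proved that finding the best representation is NP-hard for the Fr\'echet distance and for the symmetric difference. Van der Hoog et al.~\cite{hoog} considered several disjoint regions, and gave asymptotically tight bounds on the Hausdorff distance in terms of their number. For a single polygon, the worst-case bounds of~\cite{bouts} are, to our knowledge, still the best known.

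\subparagraph{Similarity}
The \emph{directed Hausdorff distance} between compact sets is $d_H(X,Y)=\max_{x\in X}\min_{y\in Y}\|x-y\|$, and the \emph{Hausdorff distance} is the larger of $d_H(X,Y)$ and $d_H(Y,X)$. Bouts et al.\ construct, for every simple polygon $P$, a grid polygon $Q$ with
\[
d_H(P,Q),\ d_H(\partial P,\partial Q)\le\tfrac12\sqrt2
\qquad\text{and}\qquad
d_H(Q,P),\ d_H(\partial Q,\partial P)\le\tfrac32\sqrt2\approx2.121 .
\]
Their lower bound on the Hausdorff distance is $\frac32$. It is tight in the $L_\infty$ metric, but leaves a gap in the Euclidean metric.

The \emph{Fr\'echet distance} $d_F$ between two closed curves is the infimum, over all simultaneous monotone traversals, of the largest distance between the two moving points~\cite{alt}. It can be bounded only under an assumption on $P$. For $(\sqrt2,\beta)$-narrow polygons (see Section~\ref{sec:frechet}), Bouts et al.\ give an upper bound of $(\beta+\sqrt2)/2$ and a lower bound of $\frac14\sqrt{\beta^2-2}$.

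\subparagraph{Contributions}
In Section~\ref{sec:hausdorff} we close the gap for the Hausdorff distance. Every simple polygon has a grid polygon for which all four directed distances above are at most $\frac12\sqrt{10}\approx1.581$ (Theorem~\ref{thm:upper}). No smaller bound on $d_H(Q,P)$ is possible, even if $d_H(P,Q)$ may be an arbitrarily large constant (Theorem~\ref{thm:lower}). More generally, the optimal constant in the $L_p$ metric is
\[
\rho_p=\bigl\|(\tfrac32,\tfrac12)\bigr\|_p\qquad(1\le p\le\infty).
\]
Our construction takes polynomial time. It does not retain the linear running time of~\cite{bouts}, or their bound $\frac12\sqrt2$ in the direction from $P$ to $Q$. In Section~\ref{sec:frechet} we raise the lower bound on the Fr\'echet distance to $(\beta-5)/2$, so the factor $\frac12$ in the known upper bound is optimal.

\section{Hausdorff distance}
\label{sec:hausdorff}

We color the cells black and white, and let $Q$ be the union of the black cells. Two ingredients come from Bouts et al.~\cite{bouts}: we round $\partial P$ to the grid vertices whose squares it visits, and by default we put even-even cells inside $Q$ and odd-odd cells outside. This default pattern can use cells that reach too far from $\partial P$. We therefore prescribe the color of every cell that might do so. The main work is to reconnect both colors afterwards.

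\subsection{Construction}

Two cells are \emph{adjacent} if they share an edge. Two points are \emph{close} if their difference $(\xi,\eta)$ satisfies $|\xi|,|\eta|\le\frac32$ and $|\xi|+|\eta|\le2$. These inequalities describe the octagon with vertices $(\pm\frac32,\pm\frac12)$ and $(\pm\frac12,\pm\frac32)$, so close points have $L_p$ distance at most $\rho_p$.

\subparagraph{Free and rigid cells}
The \emph{square} of a grid vertex is the closed unit square centered at it. We define a subgraph $H$ of the grid graph. A vertex is in $H$ if its square meets $\partial P$. An edge is in $H$ if the common side of the squares of its endpoints meets $\partial P$; this side joins the centers of the two cells that share the edge. If two squares have a point of $\partial P$ in common, then their vertices are joined in $H$ by one or two edges. Hence $H$ is connected. Until the proof of Theorem~\ref{thm:upper} we assume that the vertices of $H$ are not all corners of one cell.

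A cell is \emph{free} if $H$ contains one of its edges or two opposite corners of it. Otherwise it is \emph{rigid}. A rigid cell is black if its center lies in $P$, and white otherwise. Rigid cells never change color.

\begin{lemma}\label{lem:free}
(a) Every point of a free cell is close to a point of $\partial P$.
(b) Two rigid cells that are adjacent, or are both adjacent to a third cell, have the same color.
\end{lemma}
\begin{proof}
(a) Let the cell be $[-\frac12,\frac12]^2$. If its right edge is in $H$, then $\partial P$ contains a point $(\xi,0)$ with $0\le\xi\le1$, and this point is close to every point of the cell. If the corners $\pm(\frac12,\frac12)$ are in $H$, then $\partial P$ meets both $[0,1]^2$ and $[-1,0]^2$. A point of the cell with nonnegative coordinate sum is close to every point of the first square, and any other point of the cell is close to every point of the second. The remaining cases are symmetric.

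(b) The two centers are joined by one or two sides of squares. These cross edges of rigid cells, so they avoid $\partial P$.
\end{proof}

\subparagraph{Sites and links}
Number the rows and columns. Even-even cells are \emph{even sites}, odd-odd cells are \emph{odd sites}, and all other cells are \emph{links}. A link is adjacent to two even sites and two odd sites. Every grid vertex is a corner of one even site and one odd site, and each of these sites has two of the four edges at the vertex. Our assumption on $H$ implies that $H$ contains edges of both even and odd sites.

The \emph{natural} color of an even site is black, and that of an odd site is white. A site is \emph{captured} if it is rigid and does not have its natural color. The \emph{initial coloring} is as follows.
\begin{itemize}
\item Free sites get their natural color.
\item A free link adjacent to a captured site gets the color of that site. This is consistent by Lemma~\ref{lem:free}(b). These links and the rigid links are called \emph{fixed}.
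\item All other links are called \emph{switches}, and are colored arbitrarily.
\end{itemize}
Thus a link is \emph{fixed white} if and only if it is rigid and white or it is adjacent to a captured even site. This term always refers to the initial coloring. Only finitely many cells are black.

\emph{All definitions and arguments below also apply with black and white exchanged and, at the same time, even and odd exchanged.} We write out one version and use both.

\subparagraph{Components}
Let $T$ be the graph on the cells that joins adjacent cells, and also joins sites that share a corner. It is a triangulation of the plane, known as the adjacency graph of the Khalimsky plane~\cite{khalimsky}. \emph{Components} and \emph{paths} of a color are taken in $T$. The neighbors of a cell in $T$ form a cycle, its \emph{ring}. The ring has eight cells for a site and four for a link. An \emph{arc} is a maximal run of equally colored cells in a ring. The next lemma is standard; part (b) is the argument used for the game of Hex~\cite{gale}.

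\begin{lemma}\label{lem:flip}
Suppose that we color a white cell $c$ black.
\begin{enumerate}
\item[(a)] If the ring of $c$ has one black arc and one white arc, then the components do not change, except that $c$ moves from one to another.
\item[(b)] If the ring has two black arcs and two white arcs, and the black arcs lie in different components, then these two components merge and the white component of $c$ stays connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For (b), consider the finitely many edges of $T$ whose ends have different colors while $c$ is white. Every triangle has zero or two of them, so they form disjoint closed chains. Along a chain, the black ends form a walk, and so do the white ends. The chain that contains the edges from $c$ to the first black arc therefore has no edge from $c$ to the second. The rest of this chain gives a white walk that joins the two white arcs and avoids $c$.
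\end{proof}

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
    & $a$ & $N$ & $g$\\\hline
$o$ & $W$ & $v$ & $E$\\\hline
$L$ & $t$ & $S$ & $b$\\\hline
$q$ & $D$ & $u$ &    \\\hline
\end{tabular}
\caption{Names of the cells near an odd site $v$. The sites $a,g,t,b$ are even, the sites $v,o,q,u$ are odd, and capital letters denote links.}
\label{fig:names}
\end{figure}

\subparagraph{Gates and stubs}
We now single out the places where $H$ runs between cells that the initial coloring has made white. Let $v$ be an odd site, and name the nearby cells as in Fig.~\ref{fig:names}. We call $v$ a \emph{gate} if, after a rotation or reflection, one of the following holds.
\begin{description}
\item[Type I.] The top and right edges of $v$ are in $H$. The sites $g,t$ are captured and $a,b$ are not.
\item[Type II.] The left, top and right edges of $v$ are in $H$. The sites $a,g$ are captured and $t,b$ are not. The link $S$ is rigid and white.
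\item[Type III.] The top and right edges of $v$ are in $H$. The site $g$ is captured and $a,t,b$ are not. Of the links $W$ and $S$, only $W$ is both rigid and white.
\end{description}
The listed edges form the \emph{passage} of the gate; if a gate of type~I has two passages, we choose one. The even sites at the two ends of the passage are the \emph{terminals}. In type~III we call $b$ the \emph{head}, $t$ the \emph{tail}, and $S$ the \emph{lock}. By Lemma~\ref{lem:free}(b), the tail and the lock are free. The lock is not fixed white.

Suppose that an odd site $v$ has an edge in $H$. Since $H$ is connected and leaves the boundary of $v$, it contains an edge of $v$ that ends at a corner of an uncaptured even site. If the other three diagonal neighbors of $v$ are captured, we call $v$ a \emph{stub}. That edge is then its passage, and the uncaptured neighbor is its terminal.

Even gates and stubs are defined symmetrically. We will often use the following consequence of the definitions.
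\begin{equation}\label{eq:links}
\text{All links of an odd gate or stub are fixed white, except for a lock, which is free.}
\end{equation}

\subparagraph{Connecting the colors}
We change the coloring in three steps. We will show that components only merge. For an uncaptured site $s$, we may therefore write $[s]$ for the current component that has grown out of the initial component of $s$. This is meaningful even after $s$ itself has been recolored.
\begin{description}
\item[Step 1.] Recolor every stub.
\item[Step 2.] While recoloring some switch would merge two components, recolor it.
\item[Step 3.] Consider the even and odd gates in any order. If the terminals $s,s'$ of a gate satisfy $[s]\ne[s']$, \emph{open} the gate.
\end{description}
To open an odd gate $v$, we color it black. If $v$ has type~III, its head $b$ is black and its lock $S$ is white, we first perform one of these operations.
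\begin{enumerate}
\item[(i)] If $u$ is black, color $S$ black.
\item[(ii)] If $u$ is white and $q$ is black, color $t$ white. We say that the tail is \emph{dropped}.
\item[(iii)] If $u$ and $q$ are white, take a simple black path from $t$ to $b$. Color $S$ black and, at the same time, color the second cell of the path white.
\end{enumerate}

\begin{lemma}\label{lem:steps}
Steps 1--3 are well defined. They recolor only switches and free sites, and each site at most once. They never create, destroy or split a component, and opening a gate merges the components of its terminals.
\end{lemma}
\begin{proof}
The terminal of an odd stub has two fixed white links, so by~\eqref{eq:links} it is not a stub. It is therefore the only black cell in the ring of the stub, and Lemma~\ref{lem:flip}(a) applies to Step~1. A switch is not adjacent to a stub or a captured site, so during Step~2 its ring alternates in color, and Lemma~\ref{lem:flip}(b) applies. From the end of Step~2 on, the following holds.
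\begin{equation}\label{eq:joined}
\text{If a link is not fixed white, its two even sites $s,s'$ are uncaptured and $[s]=[s']$.}
\end{equation}

For Step~3 we use induction. Let $v$ be an odd gate that is about to be opened. An uncaptured even site can have become white only as a stub, as a gate, or as a dropped tail. An even tail has a rigid white link, so by~\eqref{eq:links} it is not a gate or stub. By the symmetric statement, $v$ is not a tail, and so it is still white.

Suppose that a diagonal neighbor $t'$ of $v$ was dropped by an earlier gate $v'$, and use primes for the cells near $v'$. Then $v'$ and $q'$ are black and lie in $[t']$, so $v\in\{o',u'\}$. If $v=o'$, then the common corner of $v$ and $t'$ is not in $H$, because the opposite corner of the rigid link $W'$ lies on the passage of $v'$. If $v=u'$, then the switch $S'$ is adjacent to both $v$ and $t'$.

Let $m$ be a terminal of $v$ other than a head. The common corner of $v$ and $m$ is in $H$, and both links adjacent to $v$ and $m$ are fixed white. Hence $m$ has not been dropped, and by~\eqref{eq:links} it is not a gate or stub. So $m$ is black. For types~I and~II, the terminals are thus the only black cells in the ring of $v$, and Lemma~\ref{lem:flip}(b) applies.

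Now let $v$ have type~III. Then $a$ is black, and $[a]\ne[b]=[t]$ by~\eqref{eq:joined}. We claim that $t$ is black and $o$ is white. If $t$ has been dropped, then $v\in\{o',u'\}$ gives $o\in\{v',q'\}$, so $o$ is black and lies in $[t]$. If $t$ and $o$ are both black, then again $o$ lies in $[t]$. Since $o$ is a neighbor of $a$ in $T$, both cases would give $[a]=[t]$. This proves the claim.

If $b$ is white or $S$ is black, then the ring of $v$ has two black arcs: $\{a\}$ and an arc containing $t$. So Lemma~\ref{lem:flip}(b) applies. Otherwise $S$ is a white switch, and we check the three operations.

In case (i), the ring of $S$ is black except for $v$. In case (ii), the black cells in the ring of $t$ are $q$ and possibly $L$ and $D$, so they form one arc. In both cases Lemma~\ref{lem:flip}(a) applies.

In case (iii), the path exists because $[t]=[b]$. Its second cell $\ell$ is $L$ or $D$, and both odd sites adjacent to $\ell$ are white. By Lemma~\ref{lem:free}(b), applied to $\ell$ and $W$, the black link $\ell$ is not rigid. Hence it is a switch, and by the symmetric version of~\eqref{eq:joined} its odd sites lie in one white component. Coloring $S$ black closes a black cycle through $\ell$ that separates these two sites. Since $S$ had only two white neighbors, this splits their component into exactly two parts and affects no other white component. Coloring $\ell$ white reunites the two parts. It disconnects nothing black, because the two black neighbors of $\ell$ are joined by the rest of the cycle.

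After any of the three operations, the ring of $v$ has two black arcs: $\{a\}$ and an arc containing $b$. Lemma~\ref{lem:flip}(b) completes the proof.
\end{proof}

\begin{lemma}\label{lem:connected}
After Step~3 there is exactly one component of each color.
\end{lemma}
\begin{proof}
In the initial coloring, every black cell is an uncaptured even site or a neighbor of one in $T$. So it suffices to show that $[m]$ is the same for all uncaptured even sites $m$. Such sites exist, since $H$ contains an edge of an even site.

Suppose that $m$ has no corner in $H$. Then $m$ is rigid and black. A link adjacent to $m$ is either rigid and black, or it is free because its far edge is in $H$. In the latter case the even site beyond that edge is free. In neither case is the link fixed white. By~\eqref{eq:joined}, each of the four nearest even sites $m'$ is uncaptured and has $[m']=[m]$. Repeating this, we can move from $m$ to an uncaptured even site with a corner in $H$.

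It remains to compare two such sites. Join their corners by a simple path in $H$, and cut the path at every corner of an uncaptured even site. We show that the even sites at the two ends of each piece have the same component. This is trivial if the piece is an edge of an even site. Captured sites have no edges in $H$, so any other piece runs along a single odd site $v$ and has at most three edges. We use the names of Fig.~\ref{fig:names}.

If the piece is the top edge of $v$, then $N$ is free and $a,g$ are uncaptured, so~\eqref{eq:joined} applies. If it consists of the left, top and right edges, then either $v$ is a gate of type~II, or~\eqref{eq:joined} applies to $S$.

Finally, let the piece consist of the top and right edges, so that $g$ is captured and $a,b$ are not. If $t$ is captured, then $v$ is a gate of type~I. Assume that $t$ is not captured. If neither $W$ nor $S$ is rigid and white, then $[a]=[t]=[b]$ by~\eqref{eq:joined}. If exactly one of them is, then $v$ is a gate of type~III.

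Suppose that both are. The top-right corners of $W$ and $S$ lie on the piece, so their bottom-left corners are not in $H$. These are the top-left and bottom-right corners of $t$, so $t$ has no edge in $H$. The top-right corner of $t$ is not in $H$ either, because its four edges all belong to $W$ or $S$. Thus $t$ is rigid, and it is white by Lemma~\ref{lem:free}(b). This contradicts that $t$ is not captured.
\end{proof}

\subparagraph{Removing point-contacts}
A \emph{point-contact} is a $2\times2$ block whose two sites have one color and whose two links have the other. If there are no point-contacts, then connectivity in $T$ is the same as connectivity through adjacent cells. From now on we recolor only links.

Of two equally colored sites that share a corner, exactly one is captured or has been recolored. Each recolored site \emph{requests} some links in its own color, as follows.
\begin{itemize}
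\item An odd stub or opened gate requests, for each black terminal, the link across the passage edge that ends at this terminal. There is one exception: a gate of type~III whose tail is black requests its lock instead of a link for its head.
\item A dropped even tail $t$ requests the switch $S$ if $u$ is white.
\end{itemize}
Every requested link is free, and is adjacent to a diagonal neighbor of the requesting site that has the requested color.

\begin{lemma}\label{lem:requests}
No link is requested in both colors. After all requests are granted, there are no point-contacts and each color is still connected.
\end{lemma}
\begin{proof}
Suppose that a link $\ell$ is requested by an odd site $v$ and by an even site $m$. If $m$ is a dropped tail, then $\ell$ is the lock of the gate that dropped it, and the other odd site of $\ell$ is white. So $v$ is that gate. But a gate whose tail is white does not request its lock. By symmetry, $v$ is not a dropped tail either.

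Thus both sites are gates or stubs. The link $\ell$ cannot be fixed in both colors, so by~\eqref{eq:links} and symmetry we may assume that it is the lock $S$ of $v$. The tail of $v$ is then black, so $m$ is the head $b$. The link $E$ of $m$ is fixed white, so~\eqref{eq:links} shows that $E$ is the lock of $m$ and that $S$ is fixed black. Since $S$ is free, $u$ is captured. Now both odd sites adjacent to $S$ are black, and $m$ does not request $S$. This is a contradiction.

A gate or stub requests a link for each diagonal neighbor of its own color. A dropped tail $t$ does so for $u$, and its only other possible white diagonal neighbor is $o$, for which the rigid link $W$ serves. So a remaining point-contact would consist, up to symmetry, of a captured even site $g$, a white odd site $w$, and two links that were requested black. These requests come from the two odd sites at the corners of $g$ next to the corner of $w$. A lock is not adjacent to a captured even site, and neither is a switch. So both links lie across passage edges, and both of those corners are in $H$. They are opposite corners of $g$, which contradicts that $g$ is rigid.

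Finally, the ring of a requested link has two consecutive sites of the requested color, so it does not alternate. Both colors occur among the sites, since a recolored site has a diagonal neighbor of its own former color. By connectivity, a link with a one-colored ring therefore already has that color. Hence Lemma~\ref{lem:flip}(a) applies to every change.
\end{proof}

We finish with a \emph{clean-up}. While some fixed link differs from its initial color and can be changed back without creating a point-contact, we change it back. Such a link was requested, so its ring does not alternate. The ring also contains a captured site of the restored color. Hence both colors stay connected.

Let $Q$ be the union of the black cells. Without point-contacts, $\partial Q$ is a union of disjoint simple cycles. Both colors are connected, so there is exactly one cycle, and $Q$ is a grid polygon.

\subparagraph{Upper bounds}
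Call a grid vertex \emph{covered} if it, or one of its four neighbors in the grid graph, lies on $\partial Q$. Every point in the square of a covered vertex is close to a point of $\partial Q$.

\begin{lemma}\label{lem:covered}
Every corner of a recolored site is covered, and so is every vertex of $H$.
\end{lemma}
\begin{proof}
A recolored site has at least two corners on $\partial Q$. For a stub or a gate of type~I or~II, these are the corners shared with captured sites. For type~III they are the corners shared with $W$. For a dropped tail they are the corners shared with $v$ and $q$. Any two corners of a cell cover all four.

Now let $x\in H$ be uncovered. The two sites at $x$ have the same color, and neither was recolored, so one of them is captured. By symmetry, $x$ is the common corner of $v$ and $g$ in Fig.~\ref{fig:names}, where $g$ is captured and $v$ is white. All cells incident to $x$ or to its four neighbors are white.

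Since $g$ is rigid, $v$ has an edge in $H$. Since $v$ is white, it is not a stub. Hence $a$ or $b$ is uncaptured; after a reflection we may assume that $a$ is. So $a$ has been recolored. It is not a dropped tail, because a dropped tail has two opposite black diagonal neighbors, whereas $v$ and the site above $N$ are both white. Thus $a$ is a gate or stub. Its link $N$ is fixed white, so by~\eqref{eq:links} its link $W$ is fixed black.

But $W$ is now white. So it is free and adjacent to a captured odd site, which must be $o$. We can color $W$ black without creating a point-contact: the two blocks that contain $W$ and $o$ have a black site, and the two blocks that contain $W$ and $v$ have the white link $N$ or $S$. This contradicts the clean-up.
\end{proof}

\begin{theorem}\label{thm:upper}
For every simple polygon $P$ there is a grid polygon $Q$ such that
\[
d_H(P,Q),\ d_H(Q,P),\ d_H(\partial P,\partial Q),\ d_H(\partial Q,\partial P)\ \le\ \rho_p
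\]
in every $L_p$ metric. In particular, all four Euclidean distances are at most $\frac12\sqrt{10}$.
\end{theorem}
\begin{proof}
Suppose first that all vertices of $H$ are corners of one cell. If $H$ has an edge, let $Q$ be this cell, which is free. Otherwise, let $Q$ be a cell that meets $\partial P$ and is incident to the only vertex of $H$. In both cases every point of $Q$ is close to a point of $\partial P$. Moreover, $P$ lies in the squares of the four corners of $Q$. All four bounds follow.

In the remaining case, let $Q$ be as constructed above. A point of $\partial Q$ lies in two adjacent cells of different colors. By Lemma~\ref{lem:free}, one of them is free, and the point is close to a point of $\partial P$. A point of $Q$ lies in a free cell, or in a rigid cell whose center is in $P$. Either way it is close to a point of $P$.

Conversely, let $z\in P$ lie in the square of a grid vertex $x$. If $x\in H$, which holds whenever $z\in\partial P$, then $x$ is covered and $z$ is close to a point of $\partial Q$. Otherwise the square lies inside $P$. One of its corners is the center of the even site at $x$, so this site is uncaptured. If it is black, then $x\in Q$. If it is white, then it was recolored and $x$ is covered. In both cases $z$ is close to a point of $Q$.
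\end{proof}

\subparagraph{Lower bound}
Like the example of Bouts et al., ours is a thin polygon that cannot be followed closely by a simple grid polygon. We describe it by the points that it avoids.

\begin{theorem}\label{thm:lower}
Fix an $L_p$ metric. For all $\varepsilon>0$ and $\Delta>0$ there is a simple polygon $P$ such that no grid polygon $Q$ satisfies both $d_H(Q,P)\le\rho_p-\varepsilon$ and $d_H(P,Q)\le\Delta$.
\end{theorem}
\begin{proof}
Let the grid vertices be the integer points. Let $Z$ be the union of the point $z_0=(-1,1)$ and the three rays
\[
R_1=\{(-s,-s):s\ge2\},\qquad R_2=\{(s,s):s\ge2\},\qquad R_3=\{(s,-s):s\ge1\}.
\]
The difference between a point of $R_1$ and a point of $Z\setminus R_1$ has $L_\infty$ norm at least $3$ and $L_1$ norm at least $4$. By convexity, its $L_p$ norm is at least $\|(3,1)\|_p=2\rho_p$. The same holds for $R_2$.

Let $U$ be the set of points at distance at least $\rho_p$ from $Z$. By the triangle inequality, $U$ contains the boundary curves of the $\rho_p$-neighborhoods of $R_1$ and $R_2$. Far from the origin, the rays cut the plane into a southern sector, an eastern sector, and the half-plane above the line $y=x$. The far part of $U$ in each of these is connected. The first boundary curve joins the southern sector to the half-plane, and the second joins the half-plane to the eastern sector. So for large $M$, the points $(0,-M)$ and $(M,0)$ are joined by a path in $U$. Thickening a simple polygonal path near it gives a simple polygon $P$ that contains both points and has distance more than $\rho_p-\varepsilon$ from $Z$.

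Suppose that $Q$ satisfies both inequalities. Then $Q$ avoids $Z$, so no cell of $Q$ has a corner in $Z$. If $M$ is large enough, then $Q$ has interior points in both sectors $\{y<-|x|\}$ and $\{x>|y|\}$. The interior of $Q$ is connected, so it crosses the boundary of each sector.

The boundary of the first sector consists of cell diagonals, and the only one of these cells without a corner in $Z$ is $[-1,0]^2$. This cell is therefore in $Q$. The second sector shows in the same way that $[0,1]^2$ is in $Q$. The other two cells at the origin have the corners $z_0$ and $(1,-1)$, so they are not in $Q$. Thus $\partial Q$ has degree four at the origin, a contradiction.
\end{proof}

\subsection{Algorithm}

Let $P$ have $n$ edges, and let $B$ be the number of cells that meet its bounding box after this box is enlarged by $2$ on all sides. All other cells are rigid and white. We compute $H$ and the initial coloring in $O(nB)$ time by testing each cell against each edge of $P$.

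Step~2 merges components $O(B)$ times, and Step~3 considers $O(B)$ gates. Each of these operations needs a constant number of graph searches, at $O(B)$ time each. The requests are local, and the clean-up changes each link at most once. Hence the grid polygon of Theorem~\ref{thm:upper} can be computed in $O(nB+B^2)$ time.

\section{Fr\'echet distance}
\label{sec:frechet}

In this section all distances are Euclidean, and the grid vertices are the integer points.

\subparagraph{Narrow polygons}
A polygon is \emph{$(\alpha,\beta)$-narrow} if any two boundary points at distance at most $\alpha$ are joined by a boundary path of length at most $\beta$. Bouts et al.~\cite{bouts} show that for $\beta\ge\sqrt2$, every $(\sqrt2,\beta)$-narrow polygon $P$ has a grid polygon $Q$ with $d_F(\partial P,\partial Q)\le(\beta+\sqrt2)/2$.

\subparagraph{Lower bound}
Their lower bound uses a zigzag that crosses a line more often than a simple grid cycle can. We use the same counting argument, but bend every second strand so that the zigzag can be about twice as tall.

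Let $\beta\ge10$ and $h=(\beta-5)/2$. Choose an integer $k>8h$ and put $X=7k/4$. For $0\le i\le k$, let $U_i$ be the segment from $(7i/4,-h)$ to $(7i/4,h)$. For $0\le i<k$, let $V_i$ be the translate by $(7i/4,0)$ of the path
\[
(0,h),\quad(\tfrac14,1),\quad(\tfrac32,-1),\quad(\tfrac74,-h).
\]
The \emph{strands} $U_0,V_0,U_1,\dots,V_{k-1},U_k$ form a simple path from $(0,-h)$ to $(X,h)$. We close it through $(X+2,h)$, $(X+2,-h-2)$ and $(0,-h-2)$ to obtain a simple polygon $P$.

\begin{lemma}\label{lem:narrow}
The polygon $P$ is $(\sqrt2,\beta)$-narrow.
\end{lemma}
\begin{proof}
Each strand is the graph of a function of $y$ with slope at most $\frac58$ in absolute value. Hence two different strands $V_i$ are at distance at least $\frac74/\sqrt{1+25/64}=14/\sqrt{89}>\sqrt2$. Any other two nonconsecutive strands are at distance at least $\frac74$. Two points of one strand at distance at most $\sqrt2$ are joined along it by a path of length less than $2$.

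Let $z\in U_i$ and $z'\in V_i$ be at distance at most $\sqrt2$. Since $\sqrt2<\frac32$, the point $z'$ lies above the line $y=-1$. So $z$ lies above $y=-1-\sqrt2$. The path between them through the common top vertex has length at most
\[
(h+1+\sqrt2)+(h+1+\tfrac32)<2h+5=\beta .
\]
The pair $V_i,U_{i+1}$ is symmetric.

Since $h-1\ge\frac32$, each of the four closing edges is at distance at least $\frac32$ from every edge that it does not meet. It meets its two neighbors at a right or straight angle. For points at distance at most $\sqrt2$, this gives boundary paths of length at most $2$.
\end{proof}

\begin{lemma}\label{lem:far}
Every grid polygon $Q$ satisfies $d_F(\partial P,\partial Q)\ge h$.
\end{lemma}
\begin{proof}
Otherwise there are traversals of the two boundaries that stay at distance less than $h$. Each of the $2k+1$ strands has one end on $y=h$ and the other on $y=-h$. So it is matched to a part of $\partial Q$ whose ends lie strictly on opposite sides of the line $y=0$. This part has a grid vertex on that line in its interior. These $2k+1$ vertices are distinct because $\partial Q$ is simple, and their $x$-coordinates lie in $(-h,X+h)$. Hence $2k+1\le 7k/4+2h+1$, which contradicts $k>8h$.
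\end{proof}

The two lemmas give the following bound.

\begin{theorem}
For every $\beta\ge10$ there is a $(\sqrt2,\beta)$-narrow polygon $P$ such that $d_F(\partial P,\partial Q)\ge(\beta-5)/2$ for every grid polygon $Q$.
\end{theorem}

\section{Conclusion}

The worst-case Hausdorff distance between a simple polygon and its best grid polygon is exactly $\frac12\sqrt{10}$, whether we compare only the regions or both the regions and the boundaries. For $(\sqrt2,\beta)$-narrow polygons, the worst-case Fr\'echet distance is $\beta/2$ up to an additive constant.

Three questions remain. We do not know whether the optimal bound from $Q$ to $P$ can be combined with the bound $\frac12\sqrt2$ of~\cite{bouts} from $P$ to $Q$. Our lower bound uses the regions, so a smaller constant may be possible when only the boundaries are compared. Finally, it would be useful to reach the optimal constant in time linear in the size of the input and the output.

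\end{document}
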